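\documentclass[aps,prl,floatfix,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{Boosted by Color: The Optimal Jet Pull}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A replacement for the pull vector is derived which extracts the most color-flow information from the soft radiation in a narrow jet. The setting is strongly ordered soft emission, with any number of gluons and exact color, but without Coulomb phases. For any hard process, the radiation in a jet of radius $R$ is proved to be a weighted sum of Lorentz transforms of one two-jet distribution, with an error $O(R^{2\gamma})$ for every $\gamma<1$. At order $R$, a single process-independent vector is then the optimal discriminant for every pair of color flows. It can be fitted on unlabeled jets. For spin-zero color-singlet decays, the same symmetry gives an exact sum rule, valid after hadronization, which converts the mean pull into the position of the color partner.
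\end{abstract}
\maketitle

Many searches at the LHC face backgrounds with the same jets, at the same momenta, as the signal. Such events can still differ in how color is routed through the hard collision. The two quarks from $H\to b\bar b$ neutralize each other, while those from $g\to b\bar b$ are neutralized mostly by the beams. Soft gluons respond to this routing, and some of them end up inside the jets.

Gallicchio and Schwartz proposed reading off the routing from one moment of each jet, the {\it pull}~\cite{GS},
\begin{equation}
\vec t=\sum_{i\in\text{jet}}\frac{p_T^i\,|r_i|}{p_T^{\text{jet}}}\,\vec r_i\,,
\end{equation}
where $\vec r_i$ is the displacement of particle $i$ from the axis in rapidity and azimuth. Pull needs only one jet and is defined in the same way for every process. Its weights were chosen by simulation, however, which leaves open how much information it misses.

Pull has since been measured in $t\bar t$ events~\cite{D0,ATLAS} and studied analytically. Larkoski, Marzani and Wu calculated the pull angle for singlet decays, resummed the pull magnitude and its projections, and found the term linear in $R$ in the first non-global logarithm~\cite{LMW1,LMW2}. Bao and Larkoski treated other color states at order $\alpha_s$. They conjectured that for a boosted pair of narrow jets the pull distribution depends only on the color configuration of the pair~\cite{BL}. Alternatives to pull include dipolarity~\cite{dip} and the color ring, which is the optimal singlet tagger when there is one soft gluon~\cite{ring}. With many gluons the problem is harder, because radiation outside the jet changes the color state and then radiates back in~\cite{DS}. At finite $N_c$ this evolution is usually solved numerically~\cite{HU}.

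We will show that for a narrow jet the dependence on color flow can be found for all multiplicities and all observables at once. This identifies the best single-jet discriminant, which turns out to be as universal as pull. The guiding idea goes back to the string effect: a moving dipole radiates like a boosted dipole at rest~\cite{string,frames}. Our task is to show that the idea survives exact color and repeated emission.

To begin, we choose coordinates in which this boost is simple. Let $n=(1,\hat n)$ point along the parton $J$ that initiates the jet, and assign to a momentum $k$ the variables
\begin{equation}
\kappa=n\cdot k\,,\qquad w=k_\perp/\kappa\,,
\end{equation}
with $\perp$ measured from $\hat n$. A massless particle at angle $\theta$ has $|w|=\cot(\theta/2)$. Thus $J$ sits at infinity, and the jet is the region $|w|\ge\rho\equiv\cot(R/2)$. The other hard partons, including the incoming ones, sit at points $w_k$ with $|w_k|<\rho$. Write $k^2=\kappa\bar\kappa-k_\perp^2$. The map $k_\perp\to k_\perp+\kappa b$, $\bar\kappa\to\bar\kappa+2b\cdot k_\perp+|b|^2\kappa$ at fixed $\kappa$ is a Lorentz transformation which leaves $n$ alone and acts as
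\begin{equation}
w\to w+b\,.\label{shift}
\end{equation}
These null rotations are familiar from reparameterization invariance~\cite{RPI}.

In the gauge $n\cdot A=0$, parton $J$ does not radiate. Emission of a gluon at $z$, with color $a$ and polarization $j$, and the accompanying virtual correction are given by
\begin{equation}
\cJ^a_j(z)=\sum_k T_k^a K_j(z-w_k),\quad
\Gamma=\frac12\int\! d^2z\,\cJ^a_j\cJ^a_j\,,
\end{equation}
where $K(x)=x/|x|^2$. The sum includes all gluons already emitted. We order gluons in $s=(\alpha_s/\pi^2)\ln(\kappa/\kappa_{\min})$, which runs from $0$ to a maximum $\tau$. For a normalized singlet state $\psi$ of the hard partons and $s_1>\dots>s_m$, the amplitude is
\begin{multline}
A_m=e^{-s_m\Gamma}\cJ(z_m)\,e^{-(s_{m-1}-s_m)\Gamma}\cdots\\
\cdots\cJ(z_1)\,e^{-(\tau-s_1)\Gamma}\psi\,,\label{amp}
\end{multline}
and the probability is $|A_m|^2\prod ds_i\,d^2z_i$. This is the standard full-color soft evolution~\cite{Weigert,HU,AM}, with Coulomb phases omitted. It sums all powers of $\tau$, including the leading non-global logarithms. Mixed color states follow by averaging.

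Individual gluons can be counted only with a collinear regulator. We take $K(x)=\hat x\,\varphi(1/|x|)$, where $\varphi$ is smooth, has compact support in $(0,\infty)$, and obeys $|\varphi'|\le1$. The regulator is removed as $\varphi(v)\to v$. Since $v\mapsto\hat v\,\varphi(|v|)$ does not increase distances,
\begin{align}
M_{xy}(z)&\equiv|K(z-x)-K(z-y)|^2\nonumber\\
&\le\frac{|x-y|^2}{|z-x|^2|z-y|^2}\equiv M^0_{xy}(z)\,.\label{M}
\end{align}

The simplest event has just one other parton, at $w=b$. We denote averages in this two-jet event by $\av{\,\cdot\,}_b$. Its radiation is the isotropic pattern at $b=0$, rigidly shifted by Eq.~\eqref{shift}. For a general event, define
\begin{equation}
c_k=-\frac{\psi^\dagger\,T_J\!\cdot T_k\,\psi}{C_J}\,,\qquad \sum_k c_k=1\,,
\end{equation}
where $C_J$ is the Casimir of $J$. Our central result is the following. {\it For any hard process with quarks and gluons, any $0<\gamma<1$, and any function $O$ of the gluon momenta in the jet with $|O|\le1$,}
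\begin{gather}
\Big|\av{O}-\sum_k c_k\av{O}_{w_k}\Big|\le\epsilon\,,\label{main}\\
\epsilon= A\,e^{\lambda\tau}\Big[\sum_k\big(|w_k|\tan\tfrac R2\big)^\gamma\Big]^2 .\nonumber
\end{gather}
{\it Here $A$ depends only on $N_c$, and $\lambda$ only on $N_c$ and $\gamma$. Neither depends on the regulator.}

Color flow is an effect of order $R$, so for $\gamma>1/2$ the error is parametrically smaller. No power beyond $R^2$ is possible. Already at first order in $\tau$, the two gluon densities compared in Eq.~\eqref{main} differ by $-\sum_{k<l}\av{T_k\cdot T_l}M_{w_kw_l}$, whose integral over the jet is generically of order $R^2$.

The proof has three steps. We rescale the plane so that $\rho=1$, which preserves Eq.~\eqref{M}. The first step is to collect all of the $A_m$ into a product of random matrices. This is an amplitude-level version of the Langevin method of Weigert and of Hatta and Ueda~\cite{Weigert,HU}. Let $dB^c_j(z,s)$ be unit white noise, and let $Y_s(w)\in SU(N_c)$ solve the It\^o equation
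\begin{align}
Y_{s+ds}(w)&=Y_s(w)\,e^{i\,d\mathcal A(w)}\,,\qquad Y_0=1\,,\label{sde}\\
d\mathcal A(w)&=\int\! d^2z\,K_j(z-w)\,Y_s^\dagger(z)t^cY_s(z)\,dB^c_j(z,s)\,,\nonumber
\end{align}
with $t^c$ the fundamental generators. Since $K$ is square integrable and the coefficients are Lipschitz on the group, Picard iteration gives a unique solution. Let $\cY_s=\bigotimes_kY_s(w_k)$, with each factor in the representation of its parton. Write $Y^\dagger t^cY=\tilde Y^{ca}t^a$. The adjoint matrix $\tilde Y$ is orthogonal, so It\^o's formula gives the drift $-\cY_s\Gamma\,ds$, and hence
\begin{multline}
\cY_s=e^{-s\Gamma}+i\int_0^s\!\!\int\! d^2z\;\cY_{s'}\tilde Y^{ca}_{s'}(z)\\
\times\cJ^a_j(z)\,e^{-(s-s')\Gamma}\,dB^c_j(z,s')\,.
\end{multline}
The product $\cY\tilde Y(z)$ is just $\cY$ for the event with one more gluon. Iterating, the coefficient of $m$ ordered noises in $\Psi=\cY_\tau\psi$ is $i^mA_m$.

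The Wiener--It\^o isometry~\cite{Ito} identifies square-integrable functions of the noise with Fock space, the coefficient of $m$ noises being the $m$-gluon wave function. Therefore $\av{O}=\av{\Psi|O|\Psi}$, where $O$ multiplies each wave function by the value of the observable. This operator has norm at most one. Fock space factorizes into parts inside and outside the jet, and $O$ acts only on the first. It therefore commutes with multiplication by any function of the outside noise.

The second step is to show that a small dipole depends only weakly on the noise inside the jet. Let $B'$ equal $B$ outside the jet and be an independent copy inside. Let $Y'$ be the corresponding solution, and set
\begin{gather}
U=Y'^\dagger Y,\qquad d_{xy}=|U(x)-U(y)|\,,\\
h_{xy}=(\E\,d_{xy}^4)^{1/4},\nonumber
\end{gather}
using the Hilbert--Schmidt norm. Treating points as complex numbers, let $\delta_{xy}=|x-y|/|1-\bar xy|$ when both are in the unit disk, and $\delta_{xy}=1$ otherwise. We claim that in the disk
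\begin{equation}
h_{xy}^2\le16N_c\,e^{\lambda s}\,\delta_{xy}^{2\gamma}\,,\qquad \lambda=24\,C_FI_\gamma\,,\label{holder}
\end{equation}
where $I_\gamma=\int d^2z\,(|z||z-1|)^{\gamma-2}$ is finite for $0<\gamma<1$.

To see this, consider a noise component $(c,j)$ at a point $z$ outside the jet. An increment $\sigma$ moves $U(x)$ to $e^{\sigma K_j(z-x)\cX_c}U(x)$, where, for any matrix $p$,
\begin{equation}
\cX_c\,p=i\big[p\,Y^\dagger(z)t^cY(z)-Y'^\dagger(z)t^cY'(z)\,p\big].\label{X}
\end{equation}
The operator $\cX_c$ is anti-Hermitian, annihilates $U(z)$, and satisfies $\sum_c|\cX_cp|^2\le4C_F|p|^2$. Put $p=U(x)-U(z)$ and $q=U(y)-U(z)$. Then $d_{xy}^2$ becomes $g(u)=|e^{u\cX_c}p-q|^2$, with $u=\sigma[K_j(z-x)-K_j(z-y)]$. At $u=0$,
\begin{align}
g'&=2\re\av{\cX_cp,\,p-q}=2\re\av{\cX_cq,\,p-q}\,,\nonumber\\
g''&=2\re\av{\cX_cp,\,\cX_cq}\,.
\end{align}
Using each form of $g'$ once,
\begin{equation}
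\tfrac12(g^2)''=g'^2+gg''\le6\,d_{xy}^2\,|\cX_cp|\,|\cX_cq|\,.\label{g2}
\end{equation}
Summed over $c$ and $j$, the point $z$ contributes at most $24C_FM_{xy}\,d_{xy}^2d_{xz}d_{zy}$ to the It\^o drift of $d_{xy}^4$.

For $z$ inside the jet, the two terms of Eq.~\eqref{X} have independent noises. Applying Eq.~\eqref{g2} to each, now with $p=U(x)$ and $q=U(y)$, gives at most $12C_FN_cM_{xy}d_{xy}^2$ in total. If we define $h_{xz}=h_{zy}=\sqrt{N_c}$ for such $z$, H\"older's inequality covers both cases, and
\begin{equation}
\partial_s h_{xy}^4\le24\,C_F\,h_{xy}^2\int\! d^2z\,M_{xy}(z)\,h_{xz}h_{zy}\,.\label{drift}
\end{equation}

Both $M^0_{xy}d^2z$ and $\delta$ are invariant under M\"obius maps of the disk. In integrating them we may thus take $y=0$ and $x=\delta_{xy}$. If $x\le1/2$, then $\delta_{zy}\le|z|$ and $\delta_{xz}\le2|z-x|$ for all $z$, and rescaling $z$ by $x$ gives
\begin{equation}
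\int\! d^2z\,M^0_{xy}(z)\,(\delta_{xz}\delta_{zy})^\gamma\le2I_\gamma\,\delta_{xy}^{2\gamma}\,.\label{conf}
\end{equation}
Let $H(s)$ be the smallest number, not less than $16N_c$, for which $h_{xy}^2\le H\delta_{xy}^{2\gamma}$ for all pairs. It is bounded on $[0,\tau]$ by Eq.~\eqref{drift}, because $h^2\le4N_c$ and $\int M_{xy}d^2z\le4\delta_{xy}^2\int|\partial K|^2$. Pairs with $\delta_{xy}>1/2$ obey $h_{xy}^2\le16N_c\delta_{xy}^{2\gamma}$ trivially. For the rest we integrate Eq.~\eqref{drift} using Eqs.~\eqref{M} and \eqref{conf}. The result is $H(s)\le16N_c+\lambda\int_0^sH$, and Gr\"onwall's inequality gives Eq.~\eqref{holder}.

The third step is to expand the amplitude. From now on $s=\tau$. Define $W_k=Y(w_k)Y^\dagger(0)$. Since $\psi$ is a singlet, a common rotation of all other partons can be moved onto $J$, so that
\begin{equation}
\Psi=\Big(\bigotimes_kW_k\Big)\Phi\,,\qquad \Phi=Y_J^\dagger(0)\,\psi\,.
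\end{equation}
The $W_k$ are not close to the identity, because they contain the radiation outside the jet. But the matrices $W_k'$ built from $B'$ are unitary, and they commute with $O$, which we extend to act trivially on the extra noise. We may therefore replace each $W_k$ by $G_k=W_k'^\dagger W_k$ without changing $\av{O}$. These are close to the identity, since $|G_k-1|=d_{w_k0}$.

Let $\alpha^a(w_k)=2\,\mathrm{Im}\,\tr(t^aG_k)$. By Taylor's theorem and compactness, $G_k$ acts on parton $k$ as $1+i\alpha^aT_k^a+O(d_{w_k0}^2)$. For unitary operators $u_k$, the difference $\prod u_k-1-\sum(u_k-1)$ has norm at most $\sum_{k<l}\|u_k-1\|\,\|u_l-1\|$. Hence
\begin{equation}
\Big(\bigotimes_kG_k\Big)\Phi=\Phi+i\sum_k\alpha^a(w_k)T_k^a\Phi+\Phi_2\,,
\end{equation}
with $|\Phi_2|\le\text{const}\,(\sum_kd_{w_k0})^2$ for every value of the noise. Set $\eta=\sum_kh_{w_k0}$. In Fock norm, $\Phi_2$ is $O(\eta^2)$, which is why we needed fourth moments, and the whole correction to $\Phi$ is $O(\eta)$. Thus
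\begin{equation}
\av{O}=\psi^\dagger X\psi+2\re\sum_k\psi^\dagger X^a(w_k)T_k^a\psi+O(\eta^2)\,,
\end{equation}
where $X=\E[Y_J\,O\,Y_J^\dagger]$ and $X^a(w)=\E[Y_J\,O\,(i\alpha^a(w)Y_J^\dagger)]$, with $Y_J=Y_J(0)$. These matrices act only on the color of $J$ and do not depend on the hard process.

Now trace over the other partons. By Schur's lemma, $\psi\psi^\dagger$ reduces to $1/\dim J$. The operator $T_k^a\psi\psi^\dagger$ reduces to an invariant tensor. For a quark this must be $-c_kT_J^a/\dim J$, the coefficient being fixed by contraction with $T^a_J$. For a gluon there may also be a multiple of the symmetric tensor $d^{abc}$, but its contraction with $X^a$ vanishes. Indeed, charge conjugation, $t^cB^c\to-(t^cB^c)^T$ and likewise for $B'$, preserves the noise measure and commutes with $O$. It sends $Y\to Y^*$ and $t^a\alpha^a\to-(t^a\alpha^a)^T$, and $d^{abc}$ is odd under it. We are left with
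\begin{equation}
\av{O}=f_0+\sum_kc_kf_1(w_k)+O(\eta^2)\,,\label{f}
\end{equation}
where $f_0$ and $f_1(w)=O(h_{w0})$ depend on the hard process only through the representation of $J$. The same formula for the two-jet event reads $\av{O}_{w}=f_0+f_1(w)+O(h_{w0}^2)$. Subtracting, and using $|c_k|\le\sqrt{C_A/C_F}$ and Eq.~\eqref{holder}, proves Eq.~\eqref{main}.

One consequence concerns a boosted pair. Let jet 2 lie at angle $\theta_{12}$ from $J$, and take $\theta_{12}\to0$ at fixed small $R/\theta_{12}$. Every other $f_1(w_k)$ then vanishes, and the color state enters Eq.~\eqref{f} only through $c_2$. This proves the universality conjectured in Ref.~\cite{BL} for the evolution in Eq.~\eqref{amp}, to all orders and for every bounded observable.

Another consequence is a nearly optimal tagger for any two processes with the same type of jet. Let $p_b$ be the two-jet probability density for the contents of the jet. Form $P=\sum c_kp_{w_k}$ for the signal and $P'$ in the same way for the background. The selection $P>\xi P'$ maximizes $\int O\,(P-\xi P')$ over all $0\le O\le1$. By Eq.~\eqref{main}, no selection can improve on its value of $(\text{signal efficiency})-\xi\,(\text{background efficiency})$ by more than $2(\epsilon+\xi\epsilon')$.

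At first order in $R$ this tagger collapses to a vector. Let $\nabla=\sum_i\partial/\partial w_i$ generate a common shift of all emitted particles. Call $O$ {\it smooth} if $O$, $\rho\nabla O$ and $\rho^2\nabla\nabla O$ are bounded independently of $R$. Averaging any bounded observable of a slightly narrower jet over small shifts makes it smooth, so smooth observables are dense in mean square. For them, Taylor expansion of Eq.~\eqref{main} gives
\begin{gather}
\av{O}=\av{O}_0+w_*\cdot\av{\nabla O}_0+O(R^{2\gamma})\,,\label{lin}\\
w_*=\sum_kc_kw_k\,,\nonumber
\end{gather}
uniformly in the regulator. The jet behaves as though it had a single partner, located at the {\it color centroid} $w_*$.

For an example, take the $Zb\bar b$ configuration of Ref.~\cite{GS}, with $(\Delta y,\Delta\phi)=(1,2)$. In the frame where $J$ has zero rapidity,
\begin{equation}
w=\frac{(\sinh\Delta y,\ \sin\Delta\phi)}{\cosh\Delta y-\cos\Delta\phi}\,,
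\end{equation}
and the beams are at $(\pm1,0)$. For the $b$ jet in the Higgs signal, $w_*=w_{\bar b}=(0.60,0.46)$. For $q\bar q\to Zg^*\to Zb\bar b$, the weights of $\bar b$, $q$ and $\bar q$ are $-\frac18$, $\frac78$ and $\frac14$. With the quark moving toward negative rapidity, $w_*=(-0.70,-0.06)$. To order $R$, the two processes differ inside this jet only by the shift $\Delta=(1.30,0.52)$ between their centroids.

We now define the {\it optimal pull} by
\begin{equation}
\vec S=\frac{\partial\ln p_b}{\partial b}\bigg|_{b=0},\quad\text{so that}\quad \av{\nabla O}_0=\av{O\vec S}_0\,.\label{S}
\end{equation}
It exists and has finite variance for each regulator. To check this, note that $Y(b)$ obeys a linear equation, driven by the white noise $\tilde Y^{ca}dB^c$, with coefficients smooth in $b$. The two-jet state $\Psi_b$ is thus differentiable in norm, and $|\partial_b\av{O}_b|\le2\|\partial_b\Psi_b\|\av{O^2}_b^{1/2}$. The Riesz theorem then supplies $\vec S$. By rotational symmetry, $\av{\vec S}_0=0$ and $\av{S_iS_j}_0=F\delta_{ij}$ for some $F$.

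For two processes whose centroids differ by $\Delta$, the means of $O$ differ at first order by $\av{O\,\Delta\cdot\vec S}_0$. The Cauchy--Schwarz inequality bounds the squared significance per jet,
\begin{equation}
Z(O)\equiv\frac{\av{O\,\Delta\cdot\vec S}_0^2}{\mathrm{Var}_0\,O}\le F|\Delta|^2\,,\label{opt}
\end{equation}
with equality only when $O$ is a multiple of $\Delta\cdot\vec S$ plus a constant. Similarly, among selections $0\le O\le1$ of fixed acceptance, $\av{O\,\Delta\cdot\vec S}_0$ is largest for a threshold cut on $\Delta\cdot\vec S$. That the derivative of a log-likelihood is locally optimal is well known~\cite{AS,DN}. The new point is that every color flow perturbs the jet along the same two directions. {\it One vector for quark jets and one for gluon jets are therefore optimal for all processes,} which enter only through the axis $\Delta$.

Although $p_b$ is not known in closed form, $\vec S$ can be fitted without it. We use Hyv\"arinen's score matching~\cite{Hyv}. For any smooth vector observable $\vec V$, Eq.~\eqref{S} gives
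\begin{equation}
\av{|\vec V-\vec S|^2}_0=\av{|\vec V|^2-2\nabla\cdot\vec V}_0+2F\,.
\end{equation}
Take independent trial vectors $\vec V_\alpha$, covariant under rotations and reflections, whose divergences are also smooth. Minimizing the right side gives their best combination,
\begin{gather}
\vec V=\sum_\alpha(\Sigma^{-1}\mu)_\alpha\vec V_\alpha\,,\label{fit}\\
\Sigma_{\alpha\beta}=\av{\vec V_\alpha\cdot\vec V_\beta}_0\,,\qquad \mu_\alpha=\av{\nabla\cdot\vec V_\alpha}_0\,.\nonumber
\end{gather}
This is the orthogonal projection of $\vec S$, so $Z(\Delta\cdot\vec V)=\frac12|\Delta|^2\mu^T\Sigma^{-1}\mu$. It is at least as good as each trial vector, and it approaches the bound in Eq.~\eqref{opt} as the set becomes complete.

The quantities averaged in $\Sigma$ and $\mu$ are rotational scalars, for which the linear term of Eq.~\eqref{lin} vanishes. In units with $\rho=1$, they can thus be measured up to $O(R^{2\gamma})$ on jets of the same type and energy range with {\it any} color flow, known or not. No signal and background labels are needed. Moreover, if the $\vec V_\alpha$ are smooth functions of moments $\sum_i\kappa_if(w_i)$, with $f$ smooth and compactly supported, then they and their divergences are infrared and collinear safe.

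To see what $\vec S$ looks like, neglect secondary emission. The gluons are then independent, with density proportional to $(d\kappa/\kappa)\,d^2w/|w-b|^2$. The log-likelihood is a sum over emissions, as in quark--gluon tagging~\cite{BT}, and its derivative is
\begin{equation}
\vec S=2\sum_{i\in\text{jet}}\frac{w_i}{|w_i|^2}\simeq\sum_{i\in\text{jet}}\vec r_i\,.
\end{equation}
Each resolved gluon counts equally, whatever its energy, and the extra factor $|r_i|$ of pull is absent. For one gluon the color ring equals $1-b\cdot\vec S$ to this order, so we recover Ref.~\cite{ring} as a special case.

In this approximation the gain is easy to compute. Let the gluon energies $E$ span a factor $e^L$. The covariance of two sums over emissions is the integral of the product of their weights against the density, here proportional to $(dE/E)(d\theta/\theta)d\phi$. With weights $E\theta^2\cos\phi$ and $\theta\cos\phi$,
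\begin{equation}
\frac{Z(\Delta\cdot\vec t\,)}{Z(\Delta\cdot\vec S)}=\frac{16}{9}\,\frac{\tanh(L/2)}{L}\,.\label{eff}
\end{equation}
This never exceeds $8/9$, and it is $0.35$ at $L=5$.

Using the pull angle does not remove the loss at large $L$. Let $O_L$ be a nonconstant continuous function of that angle. It converges in mean square as the energy threshold is lowered. For $L'<L$, the covariance of $O_L$ with $S_x/\sqrt{F_L}$ is at most $\|O_{L'}\|\sqrt{F_{L'}/F_L}+\|O_L-O_{L'}\|$, because $O_{L'}$ is independent of the softer gluons. Since $F_L\propto L$, the ratio of significances again tends to zero. Secondary emission will change these estimates, but not Eq.~\eqref{opt}.

Next, let us turn to higher moments. Ref.~\cite{GS} also introduced the tensor $\mathbf C=\sum_i(p_T^i/p_T^{\text{jet}})|r_i|\,\vec r_i\vec r_i^{\,T}$, but found little use for it. In fact it calibrates pull, and this can be shown without any soft approximation. Consider the isolated decay of a spin-zero color singlet with momentum $Q$. Take $n$ to be the null direction that points along a tagged particle in the rest frame of $Q$. At fixed $Q$ and $n$, the decay is symmetric under rest-frame rotations about $n$. Let $b=Q_\perp/(n\cdot Q)$, which for a massless two-body decay is the position of the partner. The shift by $-b$ removes $Q_\perp$, so these rotations turn the $w$ plane about $b$ and leave every $\kappa_i$ fixed. This holds for massive hadrons too.

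Let $\chi(|w|)$ rise smoothly from 0 at the edge of the jet to 1 inside it, and define
\begin{align}
\vec V&=\sum_i\kappa_i\,\chi\,\hat w_i\,,\\
\mathbf D&=\sum_i\kappa_i\Big[\frac{\chi}{|w_i|}\,\hat w_i\hat w_i^T+\chi'\,(1-\hat w_i\hat w_i^T)\Big].\nonumber
\end{align}
For massless particles at small angles, $\kappa\simeq Er^2/2$ and $|w|\simeq2/r$. Apart from the factor $\chi$, $\vec V$ is then $\frac12E_{\text{jet}}\vec t$ and the first term of $\mathbf D$ is $\frac14E_{\text{jet}}\mathbf C$, both taken about $n$. The second term accounts for particles crossing the edge.

Let $\Omega$ be the rotation by $\pi/2$, and let $\mathbf N=\chi'\hat w\hat w^T+(\chi/|w|)(1-\hat w\hat w^T)$ be the Jacobian of $\chi\hat w$. Invariance of $\av{\vec V}$ under rotations about $b$ gives $\av{\sum_i\kappa_i\mathbf N_i\Omega(w_i-b)}=0$. Now $\mathbf N\Omega w=\Omega\chi\hat w$, and conjugation by $\Omega$ exchanges the two projectors in $\mathbf N$. Therefore
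\begin{equation}
\av{\vec V}=\av{\mathbf D}\,b\,.\label{sum}
\end{equation}
{\it This sum rule is exact in $\alpha_s$, $N_c$ and $R$, and includes hadronization.} The matrix $\av{\mathbf D}$ is positive definite whenever the edge region is populated. Two moments of one jet then fix both the direction of its partner and the distance to it.

Eq.~\eqref{sum} offers a test with no free parameters. It applies to $H\to b\bar b$ when only decay products are counted and the event selection respects the rotation, so $e^+e^-\to ZH$ with a leptonic $Z$ is a natural setting. At the LHC, $t\bar t$ events could be used to fit Eq.~\eqref{fit} and then to compare the predicted and observed response of the jets from $W$ decay.

Finally, we note the limits of these results. Apart from the sum rule, they concern the soft evolution in Eq.~\eqref{amp}, with the axis along the hard parton, for which a recoil-free axis~\cite{WTA} is the natural proxy. Hard emissions, Coulomb phases and the underlying event are not included. Optimality is among observables built from one jet, and radiation elsewhere in the event carries more information. Eq.~\eqref{main} covers sharp cuts, but we have shown the linearization in Eq.~\eqref{lin} to be uniform in the regulator only for smooth observables. Our value of $\lambda$ is large, so the bound establishes a power of $R$ and is not a numerical error estimate at $R=0.7$. We have performed no simulations. The size of the gain for real jets remains to be measured, and Eq.~\eqref{fit} provides a way to do so.

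\begin{thebibliography}{99}
\bibitem{GS} J.~Gallicchio and M.~D.~Schwartz, Phys.\ Rev.\ Lett.\ {\bf 105}, 022001 (2010), arXiv:1001.5027.
\bibitem{D0} D0 Collaboration, Phys.\ Rev.\ D {\bf 83}, 092002 (2011).
\bibitem{ATLAS} ATLAS Collaboration, Eur.\ Phys.\ J.\ C {\bf 78}, 847 (2018).
\bibitem{LMW1} A.~J.~Larkoski, S.~Marzani and C.~Wu, arXiv:1903.02275.
\bibitem{LMW2} A.~J.~Larkoski, S.~Marzani and C.~Wu, arXiv:1911.05090.
\bibitem{BL} Y.~Bao and A.~J.~Larkoski, arXiv:1910.02085.
\bibitem{dip} A.~Hook, M.~Jankowiak and J.~G.~Wacker, JHEP {\bf 04}, 007 (2012), arXiv:1102.1012.
\bibitem{ring} A.~Buckley, G.~Callea, A.~J.~Larkoski and S.~Marzani, arXiv:2006.10480.
\bibitem{DS} M.~Dasgupta and G.~P.~Salam, Phys.\ Lett.\ B {\bf 512}, 323 (2001).
\bibitem{HU} Y.~Hatta and T.~Ueda, Nucl.\ Phys.\ B {\bf 874}, 808 (2013), arXiv:1304.6930.
\bibitem{string} B.~Andersson, G.~Gustafson and T.~Sj\"ostrand, Phys.\ Lett.\ B {\bf 94}, 211 (1980).
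\bibitem{frames} L.~Lee {\it et al.}, arXiv:2308.10951.
\bibitem{RPI} A.~V.~Manohar, T.~Mehen, D.~Pirjol and I.~W.~Stewart, Phys.\ Lett.\ B {\bf 539}, 59 (2002).
\bibitem{Weigert} H.~Weigert, Nucl.\ Phys.\ B {\bf 685}, 321 (2004), hep-ph/0312050.
\bibitem{AM} R.~\'Angeles Mart\'{\i}nez, M.~De Angelis, J.~R.~Forshaw, S.~Pl\"atzer and M.~H.~Seymour, JHEP {\bf 05}, 044 (2018).
\bibitem{Ito} K.~It\^o, J.\ Math.\ Soc.\ Japan {\bf 3}, 157 (1951).
\bibitem{AS} D.~Atwood and A.~Soni, Phys.\ Rev.\ D {\bf 45}, 2405 (1992).
\bibitem{DN} M.~Diehl and O.~Nachtmann, Z.\ Phys.\ C {\bf 62}, 397 (1994).
\bibitem{Hyv} A.~Hyv\"arinen, J.\ Mach.\ Learn.\ Res.\ {\bf 6}, 695 (2005).
\bibitem{BT} S.~Bright-Thonney, I.~Moult, B.~Nachman and S.~Prestel, arXiv:2207.12411.
\bibitem{WTA} A.~J.~Larkoski, D.~Neill and J.~Thaler, arXiv:1401.2158.
\end{thebibliography}

\end{document}
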